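\documentclass[10pt]{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Dn}{\mathcal{D}_n}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\miss}{\mathcal{M}}
\newcommand{\bout}{\beta^{\textnormal{out}}}
\newcommand{\bin}{\beta^{\textnormal{in}}}
\newcommand{\Bd}{B_{\textnormal{dens}}}
\newcommand{\gJ}{\gamma\textnormal{-J+}}
\newcommand{\gCP}{\gamma\textnormal{-CP}}

\title{A short proof that algorithmic stability implies\\ training-conditional coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

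\begin{document}

\maketitle

\begin{abstract}
Why does a stable regression algorithm give prediction intervals that are reliable for most training sets, and not only on average? For jackknife+ and full conformal prediction, \citet{liang2025} proved that it does, by combining three concentration bounds with three successive applications of Markov's inequality. In this paper, we give a shorter proof, which treats both methods at once and invokes no concentration inequality. We condition on the event that the training set is bad and study a single test point. The usual conformal rank argument, applied repeatedly, shows that this conditioning has little effect on the validity of an oracle p-value, and one application of Markov's inequality relates the oracle to the actual method. The proof recovers the original guarantees with slightly better constants, and needs only exchangeability of the data. For full conformal, a small variation improves the dependence on the stability parameter from a cube root to a square root.
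\end{abstract}

\section{Introduction}\label{sec:intro}

Distribution-free prediction methods turn the output of an arbitrary regression algorithm into a prediction set. Let $(X_1,Y_1),(X_2,Y_2),\dots$ be i.i.d.\ from a distribution $P$ on $\mathcal{X}\times\mathbb{R}$, and let $\widehat{C}_n$ be built from $\Dn=\{(X_i,Y_i)\}_{i\in[n]}$ at a target error level $\alpha\in(0,1)$. An analyst who trains once and then makes many predictions will see the error rate
\[
\alpha_P(\Dn)=\PP\left\{Y_{n+1}\notin\widehat{C}_n(X_{n+1})\,\middle|\,\Dn\right\}.
\]
A \emph{marginal} guarantee bounds the mean of this random variable. A \emph{training-conditional} guarantee bounds its upper tail, and so ensures that few training sets have an error rate much above $\alpha$.

\subsection{Prior results}

Split conformal prediction always has training-conditional coverage \citep{vovk2012}, whereas full conformal and jackknife+ can fail to have it \citep{bian2023}. \citet[Theorems 3.2 and 3.5]{liang2025} showed that stability rules out this failure. Suppose that adding about $m$ training points changes a prediction by $\beta$ on average, and that the method is inflated by $\gamma>0$. For either method and any $\delta\in(0,1)$, their result is
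\begin{equation}\label{eqn:LB}
\PP\left\{\alpha_P(\Dn)<\alpha+3\sqrt{\frac{\log(1/\delta)}{2\min\{n,m\}}}+2\rho\right\}\geq 1-3\delta-\rho,
\qquad \rho=\sqrt[3]{\frac{2\beta}{\gamma}}.
\end{equation}

Their proof first estimates $\alpha_P(\Dn)$ by the number of errors on $m$ test points, using Hoeffding's inequality. It then controls the errors of an oracle trained on the pooled data, using a pooled quantile and two applications of Hoeffding's inequality for sampling without replacement. Three successive applications of Markov's inequality compare the two error counts, and a union bound over four events completes the argument. We know of no other proof of~\eqref{eqn:LB}.

\subsection{Our contributions}

We prove~\eqref{eqn:LB} from two short lemmas about a single test point. The first says that the oracle's conformal p-value stays nearly valid conditional on \emph{any} event of the training data that is not too rare. The second says that the method rarely makes an error while this p-value is large. The method's error rate is never estimated on a test set, and the pooled quantile, the three Hoeffding bounds, two of the three Markov bounds and the four-event union bound all disappear. The only outside tools are the inequalities of Jensen, Markov and AM--GM, each used once.

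We keep the oracle of \citet{liang2025} and their way of comparing its residuals with those of the method. Section~\ref{sec:related} describes these and our other sources.

\subsection{Organization of paper}

Section~\ref{sec:background} defines the methods and the stability parameters. Section~\ref{sec:main} states the guarantees, and Section~\ref{sec:alternative} records some variants. The main results are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:discussion} closes with a brief discussion.

\section{Background}\label{sec:background}

Throughout, $\alg$ is a symmetric regression algorithm: it maps a data set of any size to a function $\mathcal{X}\to\mathbb{R}$, and ignores the order of the data points. All maps are assumed measurable. For a finite index set $S$, we write $\widehat\mu_S=\alg(\{(X_i,Y_i)\}_{i\in S})$, and denote the residual of this model at point $i$ by
\[
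r_i(S)=|Y_i-\widehat\mu_S(X_i)|.
\]

\subsection{Distribution-free prediction}

Let $Q(\{v_j\}_{j\in[n]})$ be the $\lceil(1-\alpha)(n+1)\rceil$th smallest of $v_1,\dots,v_n$, or $+\infty$ if this index exceeds $n$. This is the empirical quantile at level $(1-\alpha)(1+1/n)$. We only need the property that
\begin{equation}\label{eqn:quantile}
u>Q(\{v_j\}_{j\in[n]})\quad\Longrightarrow\quad u>v_j\textnormal{ for at least $(1-\alpha)(n+1)$ indices $j$.}
\end{equation}

\subsubsection{Jackknife+}
Write $\widehat\mu_{-j}=\widehat\mu_{[n]\setminus\{j\}}$ and $R_j=r_j([n]\setminus\{j\})$. The jackknife+ interval \citep{barber2021}, inflated by $\gamma$, is
\[
\widehat{C}^{\gJ}_n(x)=\Big[-Q\big(\{-\widehat\mu_{-j}(x)+R_j\}_{j\in[n]}\big)-\gamma,\ \ Q\big(\{\widehat\mu_{-j}(x)+R_j\}_{j\in[n]}\big)+\gamma\Big].
\]
Its training-conditional error rate is denoted by $\alpha_P^{\gJ}(\Dn)$, or by $\alpha_P^{\textnormal{J+}}(\Dn)$ when $\gamma=0$.

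\subsubsection{Full conformal prediction}
Let $\widehat\mu^y$ be the model fitted to $\Dn$ together with the point $(x,y)$. The full conformal set \citep{vovk2005}, inflated by $\gamma$, is
\[
\widehat{C}^{\gCP}_n(x)=\Big\{y\in\mathbb{R}:|y-\widehat\mu^y(x)|\leq Q\big(\{|Y_j-\widehat\mu^y(X_j)|\}_{j\in[n]}\big)+\gamma\Big\}.
\]
Its training-conditional error rate is denoted by $\alpha_P^{\gCP}(\Dn)$.

\subsection{Algorithmic stability}

The next definition, from \citet{liang2025}, measures the effect of $m$ additional training points on a prediction. The prediction is made at a point used by neither model, or at a point used by both.

\begin{definition}[Out-of-sample and in-sample $m$-stability]\label{def:stability}
For data drawn i.i.d.\ from $P$, let
\begin{align*}
\bout_{m,n}(\alg,P)&=\EE\left[\big|\widehat\mu_{[n]}(X_{n+m+1})-\widehat\mu_{[n+m]}(X_{n+m+1})\big|\right]&&(n,m\geq0),\\
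\bin_{m,n}(\alg,P)&=\EE\left[\big|\widehat\mu_{[n]}(X_1)-\widehat\mu_{[n+m]}(X_1)\big|\right]&&(n\geq1,\ m\geq0).
\end{align*}
\end{definition}

\section{Main results}\label{sec:main}

In all statements below, the distribution $P$, the symmetric algorithm $\alg$, the integers $n,m\geq1$ and the level $\delta\in(0,1)$ are arbitrary.

\subsection{Results for jackknife+}

\begin{theorem}[Training-conditional coverage for jackknife+]\label{thm:jack}
Let $\gamma>0$ and $\rho=\sqrt[3]{2\bout_{m,n-1}(\alg,P)/\gamma}$. Then
\[
\PP\left\{\alpha_P^{\gJ}(\Dn)\leq\alpha+2\sqrt{\frac{\log(1/\delta)}{\min\{n,m\}}}+2\rho\right\}\geq1-\max\{\delta,\rho\}.
\]
\end{theorem}

Since $2<3/\sqrt2$ and $\max\{\delta,\rho\}\leq3\delta+\rho$, this implies~\eqref{eqn:LB} for jackknife+, including its strict inequality. That is Theorem 3.2 of \citet{liang2025}. In the same way, the next result implies their Theorem 3.3.

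\begin{theorem}[Training-conditional coverage for jackknife+ without inflation]\label{thm:uninflated}
Suppose that $Y\mid X$ has a Lebesgue density $f_{Y|X}$ with $\Bd=\EE[\sup_y f_{Y|X}(y\mid X)]<\infty$, and let $\rho=\sqrt[4]{2\Bd\cdot\bout_{m,n-1}(\alg,P)}$. Then
\[
\PP\left\{\alpha_P^{\textnormal{J+}}(\Dn)\leq\alpha+2\sqrt{\frac{\log(1/\delta)}{\min\{n,m\}}}+4\rho\right\}\geq1-\max\{\delta,\rho\}.
\]
\end{theorem}

\subsubsection{Preview of the proof technique}

Let $G$ be the event that the training set is bad. Conditional on $G$, the method often misses the test point, so by stability the oracle p-value of that point is often small. Since $G$ does not distinguish between test points, $k$ randomly drawn test points then have a fair chance of \emph{all} having small p-values. But the conformal rank argument, used $k$ times, shows that this outcome is very unlikely. Hence $G$ is rare.

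\subsection{Results for full conformal}

With in-sample stability, the same bound holds for full conformal. It implies Theorem 3.5 of \citet{liang2025}.

\begin{theorem}[Training-conditional coverage for full conformal]\label{thm:CP}
Let $\gamma>0$ and $\rho=\sqrt[3]{2\bin_{m-1,n+1}(\alg,P)/\gamma}$. Then
\[
\PP\left\{\alpha_P^{\gCP}(\Dn)\leq\alpha+2\sqrt{\frac{\log(1/\delta)}{\min\{n,m\}}}+2\rho\right\}\geq1-\max\{\delta,\rho\}.
\]
\end{theorem}

\subsection{Related literature}\label{sec:related}

First we consider the ingredients of the proof. The comparison of jackknife+ with an exchangeable oracle goes back to the marginal guarantee of \citet[Theorem 5]{barber2021}. The oracle on $n+m$ points is due to \citet{liang2025}, and Lemma~\ref{lem:stability} below is a single-test-point form of their comparison step. The sequential rank calculation in Lemma~\ref{lem:oracle} reflects the P\'olya urn structure of conformal p-values, described by \citet{marques2023} and \citet{gazin2023}. The latter also derive a tail bound for the empirical distribution of these p-values from the DKW inequality. Obtaining tail bounds from the probability that several indicators all equal one is a known technique \citep{schmidt1995,impagliazzo2010,linial2014}, as is computing moments of a conditional error rate by adding sample points \citep{rogers1978,campi2008}. Our contribution is to combine these ideas with conditioning on the bad training event. The proof does not rely on any of the cited results.

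Next we turn to other training-conditional guarantees under stability. \citet{steinberger2023} study cross-validation with a continuous response. \citet{amann2023} and \citet{amann2025} treat jackknife+ and full conformal through a L\'evy-type distance between distribution functions. They perturb only one training point and obtain results that are uniform in $\alpha$, but also need control of the size of the prediction errors or scores. \citet{pournaderi2024} assume uniform stability, and \citet{cheng2026} analyze a different, sequential method. These works prove different statements from~\eqref{eqn:LB}.

\section{Alternative assumptions and a sharper rate}\label{sec:alternative}

The following variants are not needed for the main results, and are proved in the Appendix.

\subsection{Stability in probability, and exchangeable data}

The first part of the next result recovers the bounds for inflated sets in \citet[Theorems 4.1 and 4.2]{liang2025}. The second part drops independence, which the first step of their proof uses.

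\begin{proposition}\label{prop:variants}
Theorems~\ref{thm:jack} and~\ref{thm:CP} remain true under either of the following changes.
\begin{enumerate}
\item[(i)] The absolute difference of predictions that defines $\bout_{m,n-1}$ (respectively, $\bin_{m-1,n+1}$) exceeds $\epsilon$ with probability at most $\nu$, and we set $\gamma=2\epsilon$ and $\rho=\sqrt[3]{2\nu}$.
\item[(ii)] The points $(X_i,Y_i)_{i\in[n+m]}$ are only exchangeable, and the error rate and stability parameter are computed under their joint law.
\end{enumerate}
\end{proposition}

\subsection{A square-root rate for full conformal}

Full conformal treats its $n+1$ points symmetrically, and this allows a tighter comparison with the oracle.

\begin{proposition}\label{prop:sqrt}
Let $\gamma>0$ and $\sigma=\sqrt{\bin_{m-1,n+1}(\alg,P)/\gamma}$. Then
\[
\PP\left\{\alpha_P^{\gCP}(\Dn)\leq\alpha+2\sqrt{\frac{\log(1/\delta)}{\min\{n,m\}}}+\sigma\right\}\geq1-\max\{\delta,\sigma\}.
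\]
\end{proposition}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorems~\ref{thm:jack} and~\ref{thm:CP} (jackknife+ and full conformal)}\label{sec:mainproof}

Write $N=\min\{n,m\}$ and $L=\log(1/\delta)$, and let $\miss$ be the event that the inflated prediction set misses $Y_{n+1}$. We call $1,\dots,n$ the training indices and $n+1,\dots,n+m$ the test indices.

\subsubsection{Step 1: define the oracle p-values}

For $j\in[n]$ and $i\in[n+m]$, define the method's residuals $R_j,R'_j$, the oracle residuals $\tR_i$, and the number $\beta$ as follows:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|cccc}
 & R_j & R'_j & \tR_i & \beta\\ \hline
\textnormal{jackknife+} & r_j([n]\setminus\{j\}) & r_{n+1}([n]\setminus\{j\}) & r_i([n+m]\setminus\{i\}) & \bout_{m,n-1}(\alg,P)\\
\textnormal{full conformal} & r_j([n+1]) & r_{n+1}([n+1]) & r_i([n+m]) & \bin_{m-1,n+1}(\alg,P)
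\end{array}
\]
In both cases $2\beta=\gamma\rho^3$. We assume $\beta<\infty$, as otherwise there is nothing to prove.

Order the indices in $[n+m]$ by decreasing $\tR_i$, breaking ties uniformly at random. For each test index $i$, let
\[
p_i=\frac{1+\#\{j\in[n]: j\textnormal{ precedes }i\}}{n+1}.
\]
Since $\alg$ is symmetric, permuting the data permutes the $\tR_i$ in the same way. By exchangeability, the ordering is therefore uniformly random, and $(\Dn,p_i)$ has the same law for every test index $i$.

\subsubsection{Step 2: validity of the oracle after conditioning}

\begin{lemma}\label{lem:oracle}
If $G$ is an event determined by $\Dn$ with $\PP\{G\}\geq\delta$, then for every $c\geq0$,
\[
\PP\{p_{n+1}\leq c\mid G\}\leq c+2\sqrt{L/N}.
\]
\end{lemma}

\begin{proof}
Call a test index $i$ \emph{flagged} if $p_i\leq c$, and let $F$ be the fraction of test indices that are flagged. Draw test indices uniformly with replacement, independently of everything else. Then $\EE[F^k]$ is the probability that the first $k$ draws are all flagged.

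Condition on the first $\ell$ draws, which take $d\leq\ell$ distinct values, and on the relative order of these $d$ indices and the $n$ training indices. This determines which of the first $\ell$ draws are flagged. The next draw is a repeat with probability $d/m$. Otherwise, its position among the resulting $n+d+1$ indices is uniform. To be flagged it must be preceded by at most $c(n+1)-1$ training indices, so this position must be at most $c(n+1)+d$. The next draw is thus flagged with conditional probability at most
\[
\frac dm+\frac{c(n+1)+d}{n+1+d}\leq c+\frac{2\ell}{N}.
\]
Multiplying these bounds and applying the AM--GM inequality, we get
\[
\EE[F^k]\leq\prod_{\ell=0}^{k-1}\left(c+\frac{2\ell}{N}\right)\leq\left(c+\frac{k-1}{N}\right)^k\qquad\textnormal{for all $k\geq1$.}
\]

Now let $x=\PP\{p_{n+1}\leq c\mid G\}$. By Step 1 we have $x=\EE[F\mid G]$, so Jensen's inequality gives $\delta x^k\leq\PP\{G\}\,\EE[F^k\mid G]\leq\EE[F^k]$. Since $x\in[0,1]$ and $\delta^{1/k}=e^{-L/k}\geq1-L/k$, it follows that
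\[
x-\frac Lk\leq\delta^{1/k}x\leq c+\frac{k-1}{N}.
\]
Taking $k=\lceil\sqrt{NL}\,\rceil$ proves the lemma.
\end{proof}

\subsubsection{Step 3: relating the method to the oracle}

\begin{lemma}\label{lem:stability}
It holds that $\PP\{\miss,\ p_{n+1}>\alpha+\rho\}\leq\rho^2$.
\end{lemma}

\begin{proof}
For $j\in[n]$, let $\Delta_j=|R_j-\tR_j|+|R'_j-\tR_{n+1}|$. Each of the two terms compares the residuals, at one point, of two models with nested training sets. For jackknife+, these sets have sizes $n-1$ and $n+m-1$, and neither contains the point. For full conformal, they have sizes $n+1$ and $n+m$, and both contain it. Residuals differ by no more than the corresponding predictions, so Definition~\ref{def:stability} and symmetry give $\EE[\Delta_j]\leq2\beta=\gamma\rho^3$.

On $\miss$, property~\eqref{eqn:quantile} (applied, for jackknife+, at the violated endpoint) shows that
\begin{equation}\label{eqn:miss}
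R'_j>R_j+\gamma\quad\textnormal{for at least $(1-\alpha)(n+1)$ indices $j\in[n]$.}
\end{equation}
If also $p_{n+1}>\alpha+\rho$, then
\[
\tR_j\geq\tR_{n+1}\quad\textnormal{for more than $(\alpha+\rho)(n+1)-1$ indices $j\in[n]$.}
\]
The two counts sum to more than $n+\rho(n+1)$. So more than $\rho n$ indices satisfy both inequalities, and each of them has $\Delta_j>\gamma$. By Markov's inequality,
\[
\PP\{\miss,\ p_{n+1}>\alpha+\rho\}\leq\PP\Big\{\sum_{j\in[n]}\Delta_j>n\gamma\rho\Big\}\leq\rho^2.
\]
(If $\rho=0$, the last step holds because the sum vanishes almost surely.)
\end{proof}

\subsubsection{Combining everything}\label{sec:combine}

Let $t=\alpha+2\sqrt{L/N}+2\rho$, and let $G$ be the event that $\PP\{\miss\mid\Dn\}>t$. If $\PP\{G\}>\max\{\delta,\rho\}$, then Lemmas~\ref{lem:oracle} and~\ref{lem:stability} give
\[
t<\PP\{\miss\mid G\}\leq\PP\{p_{n+1}\leq\alpha+\rho\mid G\}+\frac{\rho^2}{\PP\{G\}}\leq\left(\alpha+\rho+2\sqrt{L/N}\right)+\rho=t,
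\]
which is a contradiction. Hence $\PP\{G\}\leq\max\{\delta,\rho\}$, proving both theorems. \qed

\subsection{Proof of Theorem~\ref{thm:uninflated} (jackknife+ without inflation)}

This deduction is the same as in \citet{liang2025}. Inflating the interval by $\gamma$ adds a set of Lebesgue measure at most $2\gamma$. Given $\Dn$ and $X_{n+1}$, the response falls in this set with probability at most $2\gamma\sup_yf_{Y|X}(y\mid X_{n+1})$. Averaging over $X_{n+1}$, we obtain
\[
\alpha_P^{\textnormal{J+}}(\Dn)\leq\alpha_P^{\gJ}(\Dn)+2\gamma\Bd .
\]
If $\rho>0$, take $\gamma=\rho/\Bd$. Then $2\bout_{m,n-1}(\alg,P)/\gamma=\rho^3$ and $2\gamma\Bd=2\rho$, so Theorem~\ref{thm:jack} gives the claim. If $\rho=0$, then $\bout_{m,n-1}(\alg,P)=0$, and we apply Theorem~\ref{thm:jack} and let $\gamma\downarrow0$. \qed

\section{Discussion}\label{sec:discussion}

For a stable algorithm, training-conditional coverage follows from the same rank argument as marginal coverage. The marginal guarantee for the oracle is the case $k=1$ of the moment bound in the proof of Lemma~\ref{lem:oracle}, and the conditional guarantee uses a larger $k$. This also explains the term $\min\{n,m\}$. Each earlier draw adds at most $1/n$ to the chance that a new test point is flagged, and at most $1/m$ to the chance of a repeat.

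We have not addressed whether the rates are optimal. In particular, the proof of Proposition~\ref{prop:sqrt} uses a symmetry that jackknife+ lacks, and we leave open whether the cube root in Theorem~\ref{thm:jack} is necessary.

\appendix

\section{Proofs of additional results}

We keep the notation of Section~\ref{sec:mainproof}.

\subsection{Proof of Proposition~\ref{prop:variants} (alternative assumptions)}

For (i), only Lemma~\ref{lem:stability} uses stability. If $\Delta_j>\gamma=2\epsilon$, then one of its two terms exceeds $\epsilon$, so $\PP\{\Delta_j>\gamma\}\leq2\nu=\rho^3$. The number of indices $j$ with $\Delta_j>\gamma$ therefore has mean at most $n\rho^3$. The proof of the lemma shows that this number exceeds $\rho n$ whenever $\miss$ occurs and $p_{n+1}>\alpha+\rho$. Markov's inequality again gives the bound $\rho^2$, and the rest of the proof is unchanged.

For (ii), Section~\ref{sec:mainproof} and the two stability parameters involve only the first $n+m$ data points. The only property of their law that the proof uses is invariance under permutations. \qed

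\subsection{Proof of Proposition~\ref{prop:sqrt} (square-root rate for full conformal)}

Let $R_i=r_i([n+1])$ for all $i\in[n+1]$, and let $q=\lceil(1-\alpha)(n+1)\rceil$. Let $J\subseteq[n+1]$ consist of $q$ indices with the smallest values of $R_j$, and define
\[
U=\Big\{i\in[n+1]:R_i>\max_{j\in J}R_j+\gamma\Big\}.
\]
This set is disjoint from $J$, and does not depend on how ties are resolved in choosing $J$. By~\eqref{eqn:miss}, $\miss$ implies $n+1\in U$. Let $H$ consist of the first $n+1-q=\lfloor\alpha(n+1)\rfloor$ elements of $[n+1]$ in the oracle ordering, so that $p_{n+1}\leq\alpha$ exactly when $n+1\in H$.

Since $[n+1]\setminus H$ has $q$ elements, we have $|U\setminus H|\leq q-|J\setminus H|=|J\cap H|$. We can therefore match each $i\in U\setminus H$ to a different $j\in J\cap H$. Each pair satisfies $R_i>R_j+\gamma$ and $\tR_j\geq\tR_i$, and hence $|R_i-\tR_i|+|R_j-\tR_j|>\gamma$. The pairs are disjoint, so
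\[
\gamma\,|U\setminus H|\leq\sum_{i\in[n+1]}|R_i-\tR_i|.
\]
Each term on the right has mean at most $\beta$. By symmetry, all indices in $[n+1]$ are equally likely to lie in $U\setminus H$, and thus
\[
\PP\{\miss,\ p_{n+1}>\alpha\}\leq\PP\{n+1\in U\setminus H\}=\frac{\EE[|U\setminus H|]}{n+1}\leq\frac\beta\gamma=\sigma^2.
\]
Finally, let $t=\alpha+2\sqrt{L/N}+\sigma$, and let $G$ be the event that $\PP\{\miss\mid\Dn\}>t$. If $\PP\{G\}>\max\{\delta,\sigma\}$, then Lemma~\ref{lem:oracle} with $c=\alpha$ gives
\[
t<\PP\{\miss\mid G\}\leq\alpha+2\sqrt{L/N}+\frac{\sigma^2}{\PP\{G\}}\leq t,
\]
which is a contradiction. \qed

\end{document}
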